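\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title{\bf Testing Modular Functions for Ramanujan-Type\\
Identities on Two Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $a(n)$ be a partition function generated by an eta-quotient. Chen, Du and
Zhao characterized, by four conditions, the generalized eta-quotients whose
product with the generating function of $a(mn+t)$ is a modular function for
$\Gamma_1(N)$. We give a short proof of their theorem in which this product is
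transformed by two matrices only, extending an argument of Savitt for ordinary
eta-quotients. The proof shows that the fourth condition follows from the other
three, and that one hypothesis on $N$ can be dropped. We also prove their witness
identity for $p(11n+6)$ by hand from five values of $p(n)$.

\section{Introduction}

For $\tau$ in the upper half-plane $\mathbb H$, we write $q^x=\exp(2\pi ix\tau)$,
\[
(a;q)_\infty=\prod_{n=0}^\infty(1-aq^n)\quad\text{and}\quad
(a,b;q)_\infty=(a;q)_\infty(b;q)_\infty .
\]
Given a positive integer $M$ and integers $r_\delta$, define $a(n)$ by
\begin{equation}\label{def-a}
\sum_{n=0}^\infty a(n)q^n=\prod_{\delta|M}(q^\delta;q^\delta)_\infty^{r_\delta}.
\end{equation}
The partition function $p(n)$ is the case $M=1$, $r_1=-1$. A Ramanujan-type
identity expresses $\sum a(mn+t)q^n$ by infinite products. Building on work of
Rademacher \cite{Rademacher}, Newman \cite{Newman} and Kolberg \cite{Kolberg},
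Radu \cite{Radu09,Radu15} determined how these series transform under
$\Gamma_0(N)$ and obtained an algorithm that finds such identities.

Chen, Du and Zhao \cite{CDZ} enlarged the supply of products by passing to
$\Gamma_1(N)$. Besides $\eta(\tau)=q^{1/24}(q;q)_\infty$, they admit the
generalized eta-functions
\[
\eta_{\delta,g}(\tau)=q^{\frac\delta2P_2(g/\delta)}(q^g,q^{\delta-g};q^\delta)_\infty
\qquad(0<g<\delta),
\]
where $P_2(x)=\{x\}^2-\{x\}+\frac16$ and $\{x\}$ is the fractional part of $x$.
Their main theorem, restated below as Theorem \ref{main}, decides when a
generalized eta-quotient times the normalized generating function of $a(mn+t)$ is
a modular function for $\Gamma_1(N)$. Their proof, the only one we know of,
computes the multiplier of this product on an infinite generating set of
$\Gamma_1(N)$, and then expands the product at every cusp by means of double
cosets. It rests on analogues of two results of Radu
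\cite[Lemmas 2.14 and 3.4]{Radu09}, which are stated in \cite{CDZ} with the proofs
omitted.

In this paper, we prove the theorem by transforming the product only by
\[
T=\mat1101\quad\text{and}\quad U=\mat10N1 .
\]
These matrices do not generate $\Gamma_1(N)$ in general. But in weight zero the
product is visibly a modular function of \emph{some} level, and a congruence
subgroup containing $T$ and $U$ contains $\Gamma_1(N)$. Thus we need neither
Radu's lemmas, nor the general multiplier of $\eta_{\delta,g}$, nor the expansions
of the product at the cusps. Invariance under $T$ and $U$ amounts to the first
three conditions of the theorem, and the fourth turns out to be a consequence.

The two-matrix strategy is due to Savitt \cite{Savitt}, who used it to prove
Newman's theorem on ordinary eta-quotients. For generalized eta-quotients alone,
Robins \cite[Theorem 3]{Robins} had shown that conditions at the cusps $0$ and
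$\infty$ suffice; see also Streng \cite{Streng}. Averaging over translates to
extract a progression, and refactoring the resulting matrices, is the classical
method followed in \cite{Rademacher,Radu09}. What we add is that for the single
matrix $U$ this computation takes a few lines (Lemma \ref{lem-U}), together with
an identity that disposes of the fourth condition (Lemma \ref{lem-chi}).

The principal application in \cite{CDZ} is the following witness identity for the
congruence $p(11n+6)\equiv0\pmod{11}$. Put $[g]=(q^g,q^{11-g};q^{11})_\infty$.

\begin{thm}[{\cite[Theorem 1.1]{CDZ}}]\label{witness}
Let
\begin{gather*}
z_0=\frac{(q;q)_\infty^{24}}
{q^{20}(q^{11};q^{11})_\infty^{23}[1]^{28}[2]^{16}[3]^{12}[4]^4},\\[4pt]
z=\frac{(q;q)_\infty}{q^2(q^{11};q^{11})_\infty[1]^3[2]^2},\qquad
e=\frac{(q;q)^3_\infty}{q^3(q^{11};q^{11})^3_\infty[1]^5[2]^5[3]^4[4]}.
\end{gather*}
Then
\[
z_0\sum_{n=0}^\infty p(11n+6)q^n=11\,C(z)+121\,D(z)\,e,
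\]
where
\begin{align*}
C(z)&=z^{10}+30z^9-90z^8+72z^7+4z^6-12z^5-41z^4+68z^3-39z^2+7z+1,\\
D(z)&=z^8-4z^7+4z^6-4z^5+9z^4-12z^3+8z^2-2z.
\end{align*}
\end{thm}

We prove the criterion in Sect.~\ref{sec-main}. In Sect.~\ref{sec-witness}, which
is not needed for the criterion, we replace the computer derivation of Theorem
\ref{witness} by a proof that can be checked by hand.

\section{The Criterion for $\Gamma_1(N)$}\label{sec-main}

Fix $a(n)$ as in \eqref{def-a} and integers $m>0$ and $0\le t<m$. Set
\[
R=\sum_{\delta|M}r_\delta,\qquad
\sigma=\sum_{\delta|M}\frac{r_\delta}\delta,\qquad
\Pi=\prod_{\delta|M}\delta^{|r_\delta|},\qquad
\alpha=-24t-\sum_{\delta|M}\delta r_\delta,\qquad
\beta=-\frac\alpha m,
\]
and $\kappa=\gcd(m^2-1,24)$. Radu's normalized generating function is
\[
g_{m,t}(\tau)=q^{\beta/24}\sum_{n=0}^\infty a(mn+t)q^n .
\]
A congruence modulo $24$ between rational numbers means that their difference
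lies in $24\mathbb Z$. In this section $N$ is a positive integer subject to the
following hypotheses.
\begin{enumerate}
\item[(N1)] $M|N$.
\item[(N2)] Every prime factor of $m$ divides $N$.
\item[(N3)] $\kappa NR\equiv0\pmod 8$.
\item[(N4)] $\kappa mN^2\sigma\equiv0\pmod{24}$.
\item[(N5)] $24m/\gcd(\kappa\alpha,24m)$ divides $N$; equivalently,
$\kappa N\beta\equiv0\pmod{24}$.
\item[(N6)] Write $\Pi=2^uj$ with $j$ odd. If $m$ is even, then either
$4|\kappa N$ and $8|Nu$, or $2|u$ and $8|N(j-1)$.
\end{enumerate}
These are the first six of the seven hypotheses in \cite{CDZ}. We do not assume
the seventh. Below, a sum or product indexed by $\delta,g$ runs over $\delta|N$
and $0<g\le\lfloor\delta/2\rfloor$.

\begin{thm}[{cf.\ \cite[Theorem 2.1]{CDZ}}]\label{main}
Suppose that $g_{m,t}\ne0$. For integers $a_\delta$ and $a_{\delta,g}$, the function
\[
F(\tau)=g_{m,t}(\tau)\prod_{\delta|N}\eta^{a_\delta}(\delta\tau)
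\prod_{\delta,g}\eta_{\delta,g}^{a_{\delta,g}}(\tau)
\]
is a modular function for $\Gamma_1(N)$ if and only if the following hold:
\begin{enumerate}
\item[\rm(1)] $\displaystyle\sum_{\delta|N}a_\delta+R=0$;
\item[\rm(2)] $\displaystyle N\sum_{\delta|N}\frac{a_\delta}\delta
+2N\sum_{\delta,g}\frac{a_{\delta,g}}\delta+mN\sigma\equiv0\pmod{24}$;
\item[\rm(3)] $\displaystyle\sum_{\delta|N}\delta a_\delta
+12\sum_{\delta,g}\delta P_2\Big(\frac g\delta\Big)a_{\delta,g}
+m\sum_{\delta|M}\delta r_\delta+\frac{(m^2-1)\alpha}m\equiv0\pmod{24}$;
\item[\rm(4)] $\chi(a)=1$ whenever $0<a<12N$, $\gcd(a,6)=1$ and
$a\equiv1\pmod N$, where
\[
\chi(a)=\prod_{\delta|N}\jac\delta a^{|a_\delta|}
\prod_{\delta|M}\jac{m\delta}a^{|r_\delta|}
\exp\bigg(\pi i(a-1)\sum_{\delta,g}\Big(\frac g\delta-\frac12\Big)a_{\delta,g}\bigg)
\]
and $\jac{\cdot}{a}$ is the Jacobi symbol.
\end{enumerate}
Moreover, {\rm(1)--(3)} imply {\rm(4)}.
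\end{thm}

The assumption $g_{m,t}\neq0$ is tacit in \cite{CDZ}. We use it only for the
necessity of the conditions, where it cannot be avoided: for $(q;q)_\infty$ we
have $g_{5,3}=0$, so that $F=0$ is modular for all exponents.

Denote the left-hand sides of (1) and (2) by $k$ and $A$, and put
\[
B=\sum_{\delta|N}\delta a_\delta
+12\sum_{\delta,g}\delta P_2\Big(\frac g\delta\Big)a_{\delta,g}+\beta .
\]
The left-hand side of (3) equals $B-24mt$. Hence (1)--(3) say that
\begin{equation}\label{kAB}
k=0\quad\text{and}\quad A\equiv B\equiv0\pmod{24}.
\end{equation}

As an illustration, take the overpartition example of \cite{CDZ}, where $M=2$,
$r_1=-2$, $r_2=1$ and $N=10$. For
$F=g_{5,2}(\tau)\eta(10\tau)\eta_{10,5}^9(\tau)\eta_{10,4}^{-8}(\tau)$ we get
$(k,A,B)=(0,-72,0)$. So $F$ is a modular function for $\Gamma_1(10)$, and there
is no Jacobi symbol to check.

For real $x$, write $\omega^x=\exp(\pi ix/12)$, so that
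$\eta(\tau+1)=\omega\,\eta(\tau)$. Square roots are principal. Apart from
quadratic reciprocity, the proof quotes three classical facts about individual
eta-functions.
\begin{enumerate}
\item[(E1)] If $\gamma=\smat abcd\in\mathrm{SL}_2(\mathbb Z)$, $a,c>0$ and
$\gcd(a,6)=1$, then \cite[Lemma 2]{Newman}
\[
\eta(\gamma\tau)=\jac ca\omega^{a(b-c)+3(a-1)}(c\tau+d)^{1/2}\eta(\tau).
\]
\item[(E2)] The function $\eta_{\delta,g}(-1/\tau)$ is $q^{1/(12\delta)}$ times a
power series in $q^{1/\delta}$. This is Jacobi's imaginary transformation; see
\cite[Chapter VIII]{Schoeneberg}.
\item[(E3)] Each of $\eta(n\tau)/\eta(\tau)$ and $\eta_{\delta,g}(\tau)$ is a
modular function for some principal congruence subgroup $\Gamma(L)$. See
\cite[Lemma 3.6]{Savitt} for the first, and \cite[Chapter 2, \S1]{KL} for the
second, which up to a constant is a Siegel function evaluated at $\delta\tau$.
\end{enumerate}

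The first two lemmas reduce the problem to $T$ and $U$.

\begin{lem}[{\cite[Proposition 3.8]{Savitt}}]\label{lem-gen}
A subgroup of $\mathrm{SL}_2(\mathbb Z)$ that contains $T$, $U$ and some
$\Gamma(L)$ contains $\Gamma_1(N)$.
\end{lem}

\begin{proof}
Take a matrix in $\Gamma_1(N)$ with first column $(a,c)$. Left multiplication by
$T^x$ adds $xc$ to $a$, and left multiplication by $U^x$ adds $xNa$ to $c$. Since
$\gcd(a,c)=1$, we can make $a$ prime to $L$ by taking for $x$ the product of the
primes that divide $L$ but not $a$. Since $N|c$ and $N|(a-1)$, three more steps give
\[
(a,c)\longrightarrow(a,N)\longrightarrow(1,N)\longrightarrow(1,0)\pmod L .
\]
The resulting matrix is congruent modulo $L$ to a power of $T$.
\end{proof}

Let $f(\tau)=\prod_{\delta|M}\eta^{r_\delta}(\delta\tau)$, and for
$\lambda\in\mathbb Z$ put
\[
f_\lambda(\tau)=\omega^{-\beta\lambda}f\Big(\frac{\tau+\lambda}m\Big)
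=q^{\beta/24}\sum_{n=0}^\infty a(n)\exp\Big(\frac{2\pi i(n-t)(\tau+\lambda)}m\Big).
\]
The series shows that $f_\lambda$ depends only on $\lambda$ modulo $m$, and that
\begin{equation}\label{average}
g_{m,t}=\frac1m\sum_{\lambda\bmod m}f_\lambda .
\end{equation}

\begin{lem}\label{lem-level}
If $k=0$, then $F$ is a modular function for some $\Gamma(L)$.
\end{lem}

\begin{proof}
The modular functions for the groups $\Gamma(L)$, $L\ge1$, together form a field
$\mathcal M$. It is stable under $\tau\mapsto V\tau$ for any integer matrix $V$ of
determinant $n>0$, because $V\Gamma(nL)V^{-1}\subseteq\Gamma(L)$ and $V$ maps cusps
to cusps. With $w=(\tau+\lambda)/m$, it follows from (E3) that
$\eta(\delta w)/\eta(\tau)=\omega^\lambda\eta(\delta w)/\eta(mw)$ lies in
$\mathcal M$. Hence $g_{m,t}/\eta^R\in\mathcal M$ by \eqref{average}, and
$F=F/\eta^k\in\mathcal M$ by (E3) again.
\end{proof}

The next lemma is the only place where (N6) is used.

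\begin{lem}\label{lem-jac}
Let $a>0$ be odd with $a\equiv1\pmod N$. If $a\equiv1\pmod8$ or $m$ is even, then
\[
\jac ma^R=\jac Na^R=\jac\Pi a=1 .
\]
\end{lem}

\begin{proof}
If $n=2^uj$ with $j$ odd, and all prime factors of $n$ divide $N$, then
$\jac aj=1$, and reciprocity gives
\begin{equation}\label{recip}
\jac na=\jac2a^u(-1)^{(j-1)(a-1)/4}.
\end{equation}
This applies to $n=m,N,\Pi$ and settles the case $a\equiv1\pmod8$. Otherwise
$8\nmid N$, $m$ is even and $\kappa$ is odd. Then $R$ is even by (N3). For $n=\Pi$,
either alternative in (N6) now gives $2|u$ and $8|N(j-1)$, so that \eqref{recip}
equals $1$.
\end{proof}

We now show that $U$ permutes the terms of \eqref{average}, up to a common factor.

\begin{lem}\label{lem-U}
We have $g_{m,t}(U\tau)=\omega^{-mN\sigma}(N\tau+1)^{R/2}g_{m,t}(\tau)$.
\end{lem}

\begin{proof}
Since $\gcd(\kappa,m)=1$, every class modulo $m$ has a representative $\lambda\ge0$
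divisible by $\kappa$. Put $a=1+N\lambda$. Note that $8|\kappa$ if $2\nmid m$, and
$3|\kappa$ if $3\nmid m$. By (N2), $a$ is therefore prime to $6m$, and Lemma
\ref{lem-jac} applies to it. Choose integers $\mu$ and $b$ with $a\mu+mb=\lambda$
and $24|b$. Then
\[
\mat1\lambda0mU=\mat ab{mN}{1-N\mu}\mat1\mu0m .
\]
The map $\lambda\mapsto\mu\equiv\lambda/(1+N\lambda)$ permutes the classes modulo
$m$, with inverse $\mu\mapsto\mu/(1-N\mu)$. For each $\delta|M$, apply (E1) to
$\smat a{\delta b}{mN/\delta}{1-N\mu}$ at the point $\delta(\tau+\mu)/m$. As $24|b$,
we obtain
\[
f_\lambda(U\tau)=\jac{mN}a^R\jac\Pi a\,
\omega^{3(a-1)R-amN\sigma-\beta(\lambda-\mu)}(N\tau+1)^{R/2}f_\mu(\tau).
\]
The Jacobi symbols contribute $1$ by Lemma \ref{lem-jac}. Since
$\lambda-\mu=N\lambda\mu+mb$, the exponent of $\omega$ is
\[
-mN\sigma+3\lambda NR-\lambda mN^2\sigma-\lambda N\beta\mu+\alpha b .
\]
The last four terms are multiples of $24$, by (N3), (N4), (N5) and the choice of
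$b$, respectively. Summing over $\lambda$ gives the assertion.
\end{proof}

The last lemma expresses the quantity in (4) through those in (1)--(3).

\begin{lem}\label{lem-chi}
If $a=1+h$ is positive and prime to $6$, and $N|h$, then
\begin{equation}\label{chi}
\chi(a)=\omega^{hB-h^2A/N-3hk}.
\end{equation}
\end{lem}

\begin{proof}
For $\delta|N$, evaluate the multiplier of $\eta$ on both sides of
$\smat a{h/\delta}\delta1=T^{h/\delta}\smat10\delta1$. By (E1),
$\jac\delta a\omega^{a(h/\delta-\delta)+3h}=\omega^{h/\delta-\delta}$, that is,
\begin{equation}\label{jac-exp}
\jac\delta a=\omega^{x_\delta},\qquad\text{where }
x_\delta=h\Big(\delta-\frac h\delta-3\Big).
\end{equation}
In particular, $24|2x_\delta$. Now expand the exponent in \eqref{chi}. The
coefficient of $a_\delta$ is $x_\delta$. Since $h$ is even and $\delta|h$, the
coefficient of $a_{\delta,g}$ is
\[
12h\delta P_2\Big(\frac g\delta\Big)-\frac{2h^2}\delta
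=12g^2\frac h\delta-12gh+6h+2x_\delta
\equiv12h\Big(\frac g\delta-\frac12\Big)\pmod{24}.
\]
These terms give the first and the last factor of $\chi(a)$. By (N5) and
$\kappa|(m^2-1)$, we have
$h\beta\equiv m^2h\beta\equiv mh\sum\delta r_\delta\pmod{24}$. So the rest of the
exponent is
\[
h\beta-h^2m\sigma-3hR\equiv m\sum_{\delta|M}r_\delta x_\delta+3(m-1)hR\pmod{24}.
\]
In view of \eqref{jac-exp}, it remains to check that
\[
\jac\Pi a^m\omega^{3(m-1)hR}=\jac\Pi a\jac ma^R .
\]
For odd $m$, this follows from \eqref{recip} with $n=m$. For even $m$, (N3) gives
$8|hR$, and both sides equal $1$ by Lemma \ref{lem-jac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (E1), $\eta(\delta U\tau)=\omega^{-N/\delta}(N\tau+1)^{1/2}\eta(\delta\tau)$.
Since $U(-1/\tau)=-1/(\tau-N)$, (E2) gives
$\eta_{\delta,g}(U\tau)=\omega^{-2N/\delta}\eta_{\delta,g}(\tau)$. Also, $F$ is
$q^{B/24}$ times a power series in $q$. Together with Lemma \ref{lem-U}, this yields
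\[
F(T\tau)=\omega^BF(\tau)\quad\text{and}\quad
F(U\tau)=\omega^{-A}(N\tau+1)^{k/2}F(\tau).
\]
If $F$ is a modular function for $\Gamma_1(N)$, these formulas force \eqref{kAB},
because $F\ne0$. Conversely, suppose that \eqref{kAB} holds. Then $F$ is invariant
under $T$ and $U$. It is holomorphic on $\mathbb H$, and by Lemma \ref{lem-level}
it is meromorphic at the cusps and invariant under some $\Gamma(L)$. By Lemma
\ref{lem-gen}, it is a modular function for $\Gamma_1(N)$. Finally, \eqref{kAB}
implies (4) by Lemma \ref{lem-chi}.
\end{proof}

\section{The Witness Identity for $p(11n+6)$}\label{sec-witness}

Identities for $p(11n+6)$ on $\Gamma_0(11)$ go back to Lehner \cite{Lehner} and
Atkin \cite{Atkin}; for later witness identities, see
\cite{BE,Hemmecke,vHR,PR,Radu15}. In \cite{CDZ}, Theorem \ref{witness} is obtained
by running Radu's algorithms on $27$ generalized eta-quotients and on a function
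with a pole of order $20$. We shall see that both sides contain the factor
$z^4(z-1)^4$, and that its removal leaves an identity on $\Gamma_0(11)$ with a pole
of order $4$. The ingredients are known: the cubic model of $X_1(11)$ in terms of
generalized eta-functions (see Yang \cite{Yang}), V\'elu's construction of an
isogeny \cite{Velu}, and the function $G$ of Lemma \ref{lem-G}, which van Hoeij and
Radu \cite{vHR} also determine from its first five coefficients.

We use repeatedly that a modular function vanishes if it has no pole away from
$\infty$ and is $O(q)$. The group $\Gamma_1(11)$ has ten cusps. Those lying over
the cusp $\infty$ of $\Gamma_0(11)$ form the set $K=\{c/11:1\le c\le5\}$, where
$1/11$ is equivalent to $\infty$. By \cite[Theorem 4]{Robins}, a modular function
$\prod_{g=1}^5\eta_{11,g}^{n_g}$ has order $\frac{11}2\sum n_gP_2(cg/11)$ at $c/11$,
and order $\frac1{12}\sum n_g$ at the other five cusps.

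\begin{lem}\label{lem-curve}
The functions $z$ and $e$ are modular for $\Gamma_1(11)$, with poles only at
$\infty$. Each of $z$ and $z-1$ has a zero in $K$, and with $v=2e+2z-1$ we have
\[
z-1=\frac{[4][5]^2}{q^2[1]^2[3]}\quad\text{and}\quad v^2=4z^3-4z^2+1 .
\]
\end{lem}

\begin{proof}
Denote the displayed product by $z^*$. Since
\begin{equation}\label{five}
[1][2][3][4][5]=(q;q)_\infty/(q^{11};q^{11})_\infty,
\end{equation}
each of $z,z^*,e$ has the form $\prod\eta_{11,g}^{n_g}$ with $\sum n_g=0$:
\[
\begin{array}{c|c|c}
 &(n_1,\dots,n_5)&\text{orders at }1/11,\dots,5/11\\ \hline
z&(-2,-1,1,1,1)&(-2,0,1,1,0)\\
z^*&(-2,0,-1,1,2)&(-2,1,0,0,1)\\
e&(-2,-2,-1,2,3)&(-3,2,1,0,0)
\end{array}
\]
Apply Theorem \ref{main} with $N=11$, $M=m=1$ and $r_1=0$, so that $g_{1,0}=1$.
Here $k=A=0$ and $B\in\{-48,-72\}$, so the three functions are modular. By the
order formula, their only pole is $\infty$. The products give
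\begin{align*}
z&=q^{-2}+2q^{-1}+4+5q+6q^2+5q^3+3q^4+O(q^5),\\
z^*&=q^{-2}+2q^{-1}+3+O(q),\\
e&=q^{-3}+2q^{-2}+5q^{-1}+9+14q+18q^2+20q^3+O(q^4).
\end{align*}
Hence $z^*=z-1$. Likewise $(e+z)^2-(e+z)=z^3-z^2$, because both sides are
\[
q^{-6}+6q^{-5}+23q^{-4}+67q^{-3}+162q^{-2}+337q^{-1}+616+O(q).
\]
This is the stated equation for $v$.
\end{proof}

Next we descend to $\Gamma_0(11)$.

\begin{lem}\label{lem-XY}
The functions
\[
X=z+\frac1{z^2}+\frac2{z-1}+\frac1{(z-1)^2}\quad\text{and}\quad
Y=\frac12\Big(v\,\frac{dX}{dz}-1\Big)
\]
are modular for $\Gamma_0(11)$, with poles only at $\infty$.
\end{lem}

\begin{proof}
As $z$ and $v$ have the coprime degrees $2$ and $3$, they identify $X_1(11)$ with
the smooth cubic of Lemma \ref{lem-curve}. Thus $X_1(11)=\mathbb C/\Lambda$ for a
lattice $\Lambda$, with $\infty$ at $s=0$, $z=\wp(s)+\frac13$ and $v=\wp'(s)$. The
group $\Gamma_0(11)/{\pm\Gamma_1(11)}$ has order $5$. It acts by translations,
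since the linear part of an automorphism of $\mathbb C/\Lambda$ has order dividing
$12$. These are the translations by the orbit $K$ of $\infty$. By Lemma
\ref{lem-curve}, $K=\{0,\pm s_0,\pm s_1\}$, where $z(s_c)=c$ for $c=0,1$. The
addition theorem
\[
\wp(s+s_c)+\wp(s-s_c)=2\wp(s_c)+\frac{\wp''(s_c)}{\wp(s)-\wp(s_c)}
+\frac{\wp'(s_c)^2}{(\wp(s)-\wp(s_c))^2},
\]
with $\wp''(s_c)=6c^2-4c$ and $\wp'(s_c)^2=1$, shows that
$X+2=\sum_{s'\in K}z(s+s')$. Hence $X$ and $2Y+1=dX/ds$ are invariant under $K$ and
have no poles outside $K$.
\end{proof}

\begin{lem}\label{lem-G}
The function
\[
G=\frac{(q;q)_\infty^{12}}{q^4(q^{11};q^{11})_\infty^{11}}
\sum_{n=0}^\infty p(11n+6)q^n
\]
is modular for $\Gamma_0(11)$, with a pole only at $\infty$.
\end{lem}

\begin{proof}
Newman's criterion \cite{Newman} states that
$\prod_{\delta|L}\eta^{n_\delta}(\delta\tau)$ is a modular function for
$\Gamma_0(L)$ if $\sum n_\delta=0$,
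$\sum\delta n_\delta\equiv\sum Ln_\delta/\delta\equiv0\pmod{24}$, and
$\prod\delta^{n_\delta}$ is a rational square. Thus
$\eta^{12}(\tau)/\eta^{12}(11\tau)$ is modular for $\Gamma_0(11)$, and
$\psi(\tau)=\eta(121\tau)/\eta(\tau)$ is modular for $\Gamma_0(121)$. So
$\psi(\tau/11)$ is modular for the subgroup of $\Gamma_0(11)$ defined by $11|b$,
whose right cosets are represented by $T^0,\dots,T^{10}$. It follows that
\[
G=\frac{\eta^{12}(\tau)}{\eta^{12}(11\tau)}\cdot
\frac1{11}\sum_{\lambda=0}^{10}\psi\Big(\frac{\tau+\lambda}{11}\Big)
\]
is modular for $\Gamma_0(11)$. It is holomorphic on $\mathbb H$, and only the cusp
$0$ remains. The expansion of $G\,\eta^{11}(11\tau)/\eta^{12}(\tau)$ is a subseries
of $1/\eta(\tau/11)=\sum p(n)q^{(n-1/24)/11}$. Hence, for $y>0$,
\[
0<G(iy)\le\frac{\eta^{12}(iy)}{\eta^{11}(11iy)\,\eta(iy/11)} .
\]
As $y\to0$ we have $\eta(iy)\sim y^{-1/2}\exp(-\pi/(12y))$, so the right-hand side
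stays bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witness}]
For $0\le n\le4$, the values of $p(11n+6)/11$ are $1$, $27$, $338$, $2835$, $18566$.
Also $(q;q)_\infty^{12}=1-12q+54q^2-88q^3-99q^4+O(q^5)$. With the expansions of $z$
and $e$ above, we find
\begin{align*}
G/11&=q^{-4}+15q^{-3}+68q^{-2}+149q^{-1}+323+O(q),\\
X&=q^{-2}+2q^{-1}+4+5q+8q^2+O(q^3),\\
X^2&=q^{-4}+4q^{-3}+12q^{-2}+26q^{-1}+52+O(q),\\
Y&=q^{-3}+3q^{-2}+7q^{-1}+12+O(q).
\end{align*}
By Lemmas \ref{lem-XY} and \ref{lem-G}, it follows that
\begin{equation}\label{short}
G=11\,(X^2+11Y+23X+47).
\end{equation}
Let $S=z^2(z-1)^2$. From Lemma \ref{lem-curve} and \eqref{five},
\[
z(z-1)=\frac{(q;q)_\infty^3}{q^4(q^{11};q^{11})_\infty^3[1]^7[2]^4[3]^3[4]},
\qquad\text{whence}\qquad
S^2G=z_0\sum_{n=0}^\infty p(11n+6)q^n .
\]
On the other hand, $SX=z^5-2z^4+3z^3-2z+1$ and $S^2\,dX/dz=D(z)$. So
$S^2Y=D(z)e+E$, where $E=\frac12\big((2z-1)D(z)-S^2\big)$. The terms of $S^2G/11$
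that do not involve $e$ are added in the following table.
\[
\begin{array}{c|rrrrrrrrrrr}
 &z^{10}&z^9&z^8&z^7&z^6&z^5&z^4&z^3&z^2&z&1\\ \hline
S^2X^2&1&-4&10&-12&5&10&-16&6&4&-4&1\\
11E& &11&-55&88&-99&143&-187&154&-66&11& \\
23S^2X& &23&-92&184&-184&23&115&-92&23& & \\
47S^2& & &47&-188&282&-188&47& & & & \\ \hline
C(z)&1&30&-90&72&4&-12&-41&68&-39&7&1
\end{array}
\]
Thus multiplying \eqref{short} by $S^2$ gives $S^2G=11\,C(z)+121\,D(z)\,e$, as
required.
\end{proof}

\end{document}
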